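# Which linear concentration models have maximum likelihood degree one?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Uhler asked which linear spaces $L$ of symmetric matrices define Gaussian models with a rational maximum likelihood estimator. We prove that these are exactly the spaces in which every nonzero matrix of inclusion-minimal range is semidefinite. Equivalently, the likelihood never has a second *real* critical point. More generally, we characterize the homaloidal hyperbolic polynomials. They are exactly those whose Wishart-type integrals are products of gamma functions and elementary factors. We also list all models of ML degree one that are spanned by rank-one matrices.

## 1. Introduction

Let $L$ be a linear space of real symmetric $m\times m$ matrices containing a positive definite matrix. Given a sample covariance matrix $S$, the maximum likelihood estimate (MLE) maximizes
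$$\log\det x-\operatorname{tr}(Sx)$$
over the positive definite $x\in L$. The *ML degree* of $L$ is the number of complex critical points for generic $S$. It equals one exactly when the MLE is a rational function of $S$. Question 2 of Sturmfels and Uhler [SU] asks which $L$ have this property.

### Previous work

The answer was known for special families.

- A graphical model has ML degree one if and only if its graph is chordal [SU, ADMV].
- Jordan algebras have ML degree one [Je].
- Laplacian models of chordal graphs have ML degree one. Cox, Misra and Semnani conjectured the converse [CMS].
- Chojecki, Graczyk, Ishi and Kołodziejek [CGIK] found gamma-product formulas for the normalizing constants of spaces with a block Cholesky structure.

Discrete models of ML degree one were classified by Huh [H1] and by Duarte, Marigliano and Sturmfels [DMS]. For linear Gaussian models, Améndola, Gustafsson, Kohn, Marigliano and Seigal [AGKMS] showed that ML degree one means that $\det|_L$ is *homaloidal*, that is, its gradient map is birational. Characterizing homaloidal polynomials is an open problem. It has been solved for plane curves [Do], products of linear forms [DP, Br], and hypersurfaces with isolated singularities [H2].

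### Results

Our first theorem answers the question for every $L$.

**Theorem 1.** *The following are equivalent.*

1. *$L$ has ML degree one.*
2. *For every positive definite $S$, the MLE is the only critical point of $\log|\det x|-\operatorname{tr}(Sx)$ among the real invertible matrices in $L$.*
3. *(Range condition.) For every nonzero $x\in L$ there is a nonzero positive semidefinite $e\in L$ with $\operatorname{range}e\subseteq\operatorname{range}x$.*
4. *For every positive semidefinite $S$, the MLE exists if and only if the linear map $x\mapsto xS$ is injective on $L$.*

The range condition is often immediate. In a Jordan algebra, take $e=x^2$. For a chordal graph, take $e=ww^T$, where $w$ is the first nonzero column of $x$ in a perfect elimination order. Condition (4) shows that rationality of the MLE is tied to the other main problem of [SU], its existence for small samples.

Theorem 1 is a case of a theorem on hyperbolic polynomials. Let $L$ now be any real vector space of dimension $d$, and let $f$ be a real form of degree $m$ on $L$. It is *hyperbolic* with respect to $k$ if $f(k)\ne0$ and $\lambda\mapsto f(x+\lambda k)$ is real-rooted for all $x\in L$. Its *hyperbolicity cone* $K$ is the component of $\{f\neq0\}$ containing $k$. Put
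$$\operatorname{Lin}(f)=\{y\in L: f(\cdot+y)=f\}.$$
We assume that $f>0$ on $K$ and that $\operatorname{Lin}(f)=0$. The latter is necessary for $f$ to be homaloidal. Define
$$F=\nabla\log f,\qquad C=\{t\in L^*:\langle t,e\rangle>0\text{ for all }e\in\overline K\setminus0\}.$$
For $t\in C$, let $\hat x(t)$ be the maximizer of $\log f(x)-\langle t,x\rangle$ on $K$, and set
$$u(t)=f(\hat x(t)),\qquad I(s,t)=\int_K f(x)^s e^{-\langle t,x\rangle}\,dx .$$
For $f=\det|_L$, this integral is the normalizing constant of the Wishart prior. Finally, the *localization* $f_x$ at $x\in L$ is the nonzero form defined by
$$f(x+\varepsilon y)=\varepsilon^r f_x(y)+O(\varepsilon^{r+1}).$$

**Theorem 2.** *The following are equivalent.*

- **(a)** *$F$ is birational.*
- **(b)** *If $x\in L$, $f(x)\ne0$ and $F(x)\in C$, then $x\in K$.*
- **(c)** *For every nonzero $x\in L$, the space $\operatorname{Lin}(f_x)$ meets $\overline K\setminus0$.*
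- **(d)** *There are $\alpha_1,\dots,\alpha_m\in\mathbb C$ with $\operatorname{Re}\alpha_\nu\geq0$, and polynomials $p_t$ of bounded degree, such that*
$$I(s,t)=p_t(s)\,u(t)^s\prod_{\nu=1}^m\Gamma(s+\alpha_\nu)\qquad(t\in C,\ \operatorname{Re}s>0).$$
- **(e)** *For every $t$ in some nonempty open subset of $C$, the ratio $I(j+1,t)/I(j,t)$ is a rational function of $j=1,2,\dots$.*

The next result addresses Question 3 of [SU], on the boundary of the cone $C$ of sufficient statistics. Its factors $g_i$ generalize the clique and separator determinants of a chordal graph.

**Corollary 3.** *Suppose these conditions hold. Write $1/u=c\prod g_i^{a_i}$ with distinct irreducible real forms $g_i$ and nonzero integers $a_i$, so that $\hat x=\sum a_i\nabla\log g_i$. Then each $g_i$ is hyperbolic with respect to every point of $C$, and $C$ is the hyperbolicity cone of $\prod_{a_i>0}g_i$.*

For a subspace $W\subseteq\mathbb R^m$, let $\operatorname{Sym}^2W$ be the span of the matrices $ww^T$ with $w\in W$.

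**Theorem 4.** *Suppose that the space $L$ in Theorem 1 is spanned by rank-one matrices. Then $L$ has ML degree one if and only if*
$$L=\operatorname{Sym}^2W_1+\dots+\operatorname{Sym}^2W_m,\qquad W_i=T_i\oplus\mathbb Rw_i,$$
*where $w_1,\dots,w_m$ is a basis of $\mathbb R^m$, $W_0=0$, and each $T_i$ is a subspace of some $W_j$ with $j<i$.*

In Section 7 we also deduce the conjecture of [CMS], and give a model of ML degree one that admits no elimination step in any basis. So the elimination structure in Theorem 4 does not extend to general $L$. For general $L$ we give an intrinsic criterion, and do not claim a parametrization.

The main difficulty is (c)⇒(a), which passes from a condition on real points to a count of complex ones. We show topologically that (c) makes all real chambers of $\{f\ne0\}$ homologous to multiples of one cycle. This gives a reflection formula for $I(s,t)$, from which the Phragmén–Lindelöf principle yields (d). We then continue the MLE to a tube domain and finish by Schwarz reflection.

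Localizations and contour deformations in the tube come from Atiyah, Bott and Gårding [ABG]. The link between birational gradients and elementary Fourier transforms was studied by Etingof, Kazhdan and Polishchuk [EKP].

## 2. Preliminaries

We use three standard facts.

**(H1)** [Gå] Let $g$ be hyperbolic. Its hyperbolicity cone is convex, and $g$ is hyperbolic with respect to every $k$ in it. Write
$$g(y+\lambda k)=g(k)\prod_i(\lambda+\mu_i(y)).$$
The *eigenvalues* $\mu_i(y)$ are all nonnegative exactly when $y$ is in the closed cone. They all vanish exactly when $y\in\operatorname{Lin}(g)$. Their sum is $\langle\nabla\log g(k),y\rangle$.

**(H2)** [ABG, §3] Each $f_x$ is hyperbolic with respect to every point of $K$.

**(H3)** [MSUZ] The map $F:K\to C$ is an analytic diffeomorphism, with inverse $\hat x=-\nabla\log u$. Moreover $\langle t,\hat x(t)\rangle=m$.

By (H1), $f$ has no zeros in $L+iK$ or $K+iL$. The cone $\overline K$ has a compact base
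$$B=\{y\in\overline K:\langle\tau_0,y\rangle=1\},$$
where $\tau_0\in C$ is fixed. For $k\in K$, the quadratic form $q_k=\sum\mu_i^2$ is positive definite, and
$$|f(k+ix)|\ge f(k)\,(1+q_k(x))^{1/2},\qquad|\arg f(k+ix)|\le m\pi/2. \tag{1}$$

**Lemma 5.** *For $x\in L$ and $y\in\overline K$, the following are equivalent:*

1. *$f(x+iy)=0$;*
2. *$f$ vanishes on the complex span of $x$ and $y$;*
3. *$f_x(y)=0$.*

*Proof.* The polynomial $p(\lambda)=f(x+\lambda y)$ is a limit of real-rooted polynomials, so it is real-rooted or zero. Hence the first two statements are equivalent. They imply the third.

Suppose $p\ne0$. Fix $k\in K$ and let $r=\deg f_x$. By (H2), exactly $r$ roots of $\mu\mapsto f(x+\lambda y+\mu k)$ tend to zero with $\lambda$. None is identically zero, so each has a Puiseux expansion $c\lambda^a+\cdots$ with $c\ne0$ and $a>0$.

These roots are real for real $\lambda$ of both signs, so $c$ is real and $a$ is an integer. They satisfy $\operatorname{Im}\mu\le0$ when $\operatorname{Im}\lambda>0$, because $f\ne0$ on $L+iK$. This forces $a=1$. Thus $p$ vanishes to order exactly $r$ at zero, and $f_x(y)\ne0$. ∎

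**Lemma 6.** *$F$ maps $K+iL$ into $C+iL^*$.*

*Proof.* For $z\in K+iL$ and $e\in K$, the roots $\lambda_i$ of $f(z+\lambda e)$ have negative real parts. Hence $\langle F(z),e\rangle=-\sum1/\lambda_i$ has positive real part. For $e\in\overline K\setminus0$, the harmonic function $\operatorname{Re}\langle F(z),e\rangle$ is therefore nonnegative on $K+iL$. It is positive on $K$, so it is positive everywhere. ∎

We also need the radial form of $I$. For $t\in C$,
$$I(s,t)=\Gamma(ms+d)\int_{K\cap\{\langle t,x\rangle=1\}}f^s\,d\sigma_t, \tag{2}$$
where $\sigma_t$ is a multiple of Lebesgue measure on this bounded slice. By (H3), the maximum of $f$ on the slice is $m^{-m}u(t)$.

**Theorem 2 implies Theorem 1.** Take $f=\det|_L$ and $\langle t,x\rangle=\operatorname{tr}(Sx)$. The critical points are the solutions of $F(x)=t$, and $C$ is the image of the positive definite cone [SU, §2]. So statements (1) and (2) of Theorem 1 are (a) and (b).

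Up to a nonzero constant, $f_x(y)$ is the determinant of the form $y$ restricted to $\ker x$. Thus a positive semidefinite $e$ lies in $\operatorname{Lin}(f_x)$ exactly when it kills $\ker x$. So statement (3) is (c).

Finally, for $S\succeq0$ the MLE exists exactly when $t\in C$, that is, when no nonzero $e\succeq0$ in $L$ has $eS=0$. Hence (3) implies (4). Conversely, apply (4) to the orthogonal projection $S$ onto $\ker x$. ∎

## 3. Proof of (a)⇒(b)⇒(c)

Suppose (b) fails at $x$. Then $x\notin\overline K$, and (b) fails on a real neighborhood of $x$. For generic $x'$ in that neighborhood, $x'$ and $\hat x(F(x'))$ are distinct points with the same image under $F$. So $F$ is not birational.

Now assume (b), and let $x\ne0$. Homogeneity gives $x\in\operatorname{Lin}(f_x)$, which proves (c) when $x\in\overline K$.

Otherwise fix $k\in K$. For small $\varepsilon>0$ we have $x+\varepsilon k\notin K$ and $f(x+\varepsilon k)\ne0$. By (b), there is $e_\varepsilon\in B$ with $\langle F(x+\varepsilon k),e_\varepsilon\rangle\le0$. Since
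$$\varepsilon F(x+\varepsilon k)\longrightarrow\nabla\log f_x(k),$$
any limit point $e\in B$ satisfies $\langle\nabla\log f_x(k),e\rangle\le0$. This number is the sum of the eigenvalues of $e$ for $f_x$, and these are nonnegative by (H2). So they all vanish, and $e\in\operatorname{Lin}(f_x)$. ∎

## 4. Collapsing the real chambers

Fix $k\in K$. For $0\le j\le m$, let $U_j$ be the set of $x\in L$ with $f(x)\ne0$ and exactly $j$ negative eigenvalues. Thus $U_0=K$ and $U_m=-K$. Let $\mathcal T=L+i\overline K$.

**Proposition 7.** *Assume (c). There are integers $n_0,\dots,n_m$, with $n_0n_m\ne0$, such that*
$$e^{i\pi js}\int_{U_j}|f(x)|^s\psi(x)\,dx=n_j\,i^d e^{i\pi ms/2}\int_Kf(y)^s\psi(iy)\,dy \tag{3}$$
*whenever $\operatorname{Re}s>0$ and $\psi$ is an entire function that decreases faster than every power of $|z|$ on $\mathcal T$.*

*Proof.* Let $\Sigma$ be a Euclidean unit sphere in $L$, and put
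$$\Sigma_0=\Sigma\cap\{f=0\},\qquad Y=\Sigma\times B,\qquad Y_0=\{(x,y)\in Y:f(x+iy)=0\}.$$
By Lemma 5, the two projections are maps of compact semialgebraic pairs
$$(\Sigma,\Sigma_0)\xleftarrow{\ \pi_1\ }(Y,Y_0)\xrightarrow{\ \pi_2\ }(B,\partial B).$$

The fibers of $Y\to\Sigma$ are convex. By Lemma 5, the fiber of $Y_0\to\Sigma_0$ over $x$ is
$$\{y\in B:f_x(y)=0\}.$$
Condition (c) supplies $e\in B\cap\operatorname{Lin}(f_x)$. With $r=\deg f_x\ge1$, we have
$$f_x((1-\theta)e+\theta y)=\theta^rf_x(y).$$
So this fiber is nonempty and star-shaped about $e$.

The Vietoris–Begle theorem [Sp, §6.9] implies that a semialgebraic continuous surjection of compact semialgebraic sets with contractible fibers is an isomorphism on integral homology. Apply it to $Y\to\Sigma$ and $Y_0\to\Sigma_0$. By the five lemma, $\pi_1$ is an isomorphism on relative homology. This step does not require $e$ to depend continuously on $x$.

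Orient $\Sigma$ and $B$ by radial coordinates in $L$. The closure of $U_j\cap\Sigma$ defines a class in $H_{d-1}(\Sigma,\Sigma_0)$. Using a semialgebraic triangulation, represent its preimage under $\pi_1$ by a semialgebraic chain $\gamma_j$ in $Y$ with boundary in $Y_0$. Since $B$ is a $(d-1)$-ball,
$$\pi_{2*}[\gamma_j]=n_j[B]$$
for an integer $n_j$. For $j=0$ and $j=m$ we can take $\gamma_j$ to be the graph of $x\mapsto x/\langle\tau_0,x\rangle$. Hence $n_0,n_m\in\{\pm1\}$.

On $\mathcal T\setminus\{f=0\}$, use the branch of $\log f$ that is real on $K$. Its imaginary part is $\pi j$ on $U_j$ and $\pi m/2$ on $iK$, and it always lies in $[0,\pi m]$. Consider the map
$$(\theta,\rho,x,y)\longmapsto\rho\,((1-\theta)x+i\theta y)\in\mathcal T$$
on the chain $[0,1]\times[0,R]\times\gamma_j$. The $d$-form
$$f(z+i\varepsilon k)^s\psi(z)\,dz_1\wedge\dots\wedge dz_d$$
is holomorphic, hence closed, near $\mathcal T$. Apply Stokes' theorem to its pullback. Then let $\varepsilon\to0$, and afterwards $R\to\infty$.

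The face $\rho=0$ contributes zero. The part over $\partial\gamma_j$ has finite volume and maps into $\{f=0\}$ by Lemma 5, so its contribution tends to zero with $\varepsilon$. The face $\rho=R$ contributes zero in the limit, because $|(1-\theta)x+i\theta y|$ is bounded below and $\psi$ decreases rapidly. The faces $\theta=0$ and $\theta=1$ factor through $\pi_1$ and $\pi_2$, and they give the two sides of (3). ∎

## 5. Proof of (c)⇒(d)

### Step 1: a reflection formula

For $\varphi\in C_c^\infty(C)$, put
$$\psi(z)=\int\varphi(t)e^{i\langle t,z\rangle}dt.$$
Integration by parts shows that $\psi$ decreases rapidly on $\mathcal T$ and on each of its translates. Using the branch of $f^s$ in (1), define
$$J_s(\varphi)=\int_Lf(k+ix)^s\,\psi(x-ik)\,dx.$$
This is entire in $s$. By Cauchy's theorem it is independent of $k\in K$.

Let $\operatorname{Re}s>0$, and let $k$ tend to zero along a ray. On $U_j$ we have
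$$f(k+ix)^s\longrightarrow|f(x)|^se^{i\pi(m-2j)s/2}.$$
Dominated convergence and (3) give
$$J_s(\varphi)=\Theta(s)\int\varphi(t)I(s,t)\,dt,\qquad\Theta(s)=i^d\sum_{j=0}^mn_je^{i\pi(m-2j)s}. \tag{4}$$
Because $n_0n_m\ne0$, we can factor
$$\Theta(s)=c_0\prod_{\nu=1}^m\sin\pi(s+\alpha_\nu),\qquad c_0\ne0,\quad0\le\operatorname{Re}\alpha_\nu<1.$$

By Bernstein's theorem [Be], there are a nonzero polynomial $b$ and a differential operator $D$ with polynomial coefficients such that $b(s)f^s=D(s,x,\partial_x)f^{s+1}$. Iterate this $N$ times and integrate by parts. For large $\operatorname{Re}s$ there are no boundary terms, since $f=0$ on $\partial K$. We obtain
$$b(s)\cdots b(s+N-1)\,I(s,t)=\int_Kf(x)^{s+N}h_N(s,t,x)e^{-\langle t,x\rangle}dx \tag{5}$$
with $h_N$ a polynomial.

Thus $I(s,t)$ continues meromorphically to $s\in\mathbb C$. Its poles lie in a fixed discrete set, and its Laurent coefficients are continuous in $t$. It grows at most polynomially as $|\operatorname{Im}s|\to\infty$ in any vertical strip.

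Identity (4) persists under this continuation. Its left side is entire for every $\varphi$, so $\Theta(s)I(s,t)$ is entire for every $t\in C$. For $\operatorname{Re}s<-d$, estimate (1) allows Fubini's theorem in the definition of $J_s(\varphi)$. This gives, for all $k\in K$,
$$\Theta(s)I(s,t)=\int_Lf(k+ix)^se^{\langle t,k+ix\rangle}dx. \tag{6}$$

### Step 2: growth estimates

Fix $t\in C$ and write $u=u(t)$. By Euler's reflection formula,
$$E(s):=\frac{I(s,t)\,u^{-s}}{\prod_\nu\Gamma(s+\alpha_\nu)}=\frac{\Theta(s)I(s,t)\,u^{-s}}{c_0\pi^m}\prod_\nu\Gamma(1-s-\alpha_\nu).$$
The first expression is holomorphic for $\operatorname{Re}s>0$. The second is holomorphic for $\operatorname{Re}s<1-\max_\nu\operatorname{Re}\alpha_\nu$. Hence $E$ is entire. We bound it in three regions, with implied constants that may depend on $t$.

*The region $\operatorname{Re}s\ge1$.* By (2),
$$|E(s)|\ll\left|\frac{m^{-ms}\,\Gamma(ms+d)}{\prod_\nu\Gamma(s+\alpha_\nu)}\right|\ll|s|^n.$$
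The last bound follows from Gauss's multiplication formula and Stirling's formula. The exponent $n$ does not depend on $t$.

*The region $\operatorname{Re}s\le-d-1$.* Take $k=|s|\hat x(t)$ in (6), and rescale $x$ by $|s|$. From (1) and $\langle t,\hat x(t)\rangle=m$ we get
$$|\Theta(s)I(s,t)u^{-s}|\ll|s|^{d+m\operatorname{Re}s}\,e^{m|s|+m\pi|\operatorname{Im}s|/2}.$$
Stirling's formula gives
$$|\Gamma(1-s-\alpha_\nu)|\ll|s|^{1-\operatorname{Re}s}e^{\operatorname{Re}s}.$$
Since $|s|+\operatorname{Re}s\le|\operatorname{Im}s|$ in this region,
$$|E(s)|\ll|s|^{d+m}e^{3m|\operatorname{Im}s|}.$$

*The remaining strip.* By (5) and Stirling's formula, $|E(s)|\ll e^{A|s|}$ for some $A$.

So $E$ has at most exponential growth, and it is polynomially bounded on the real axis and on $\operatorname{Re}s\ge1$. The Phragmén–Lindelöf principle says that a holomorphic function of exponential growth on a quadrant is bounded if it is bounded on both edges. Apply it to $E(s)/(s-2)^N$, with $N$ large, on the two quadrants
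$$\{\operatorname{Re}s\le1,\ \pm\operatorname{Im}s\ge0\}.$$
It follows that $E$ is polynomially bounded on $\mathbb C$, hence is a polynomial. Its degree is at most $n$ by the first estimate. This proves (d). ∎

The implication (d)⇒(e) is immediate.

## 6. Proof of (e)⇒(a)

### Step 1: the MLE continues to a tube

Each $I(j,t)$ is holomorphic on $C+iL^*$. For given $n$, consider the equations
$$P(j)\,I(j+1,t)=Q(j)\,I(j,t)\qquad(j=1,2,\dots) \tag{7}$$
in the $2n+2$ coefficients of polynomials $P,Q$ of degree at most $n$. They have a nonzero solution exactly when all minors of size $2n+2$ vanish.

By (e) and Baire's theorem, for some $n$ these minors vanish on a nonempty open subset of $C$. They therefore vanish on $C+iL^*$. So (7) has a nonzero solution whose coefficients are holomorphic functions on $C+iL^*$. Both $P$ and $Q$ are then nonzero.

For $t\in C$, formula (2) gives
$$I(j+1,t)/I(j,t)\sim u(t)\,j^m,$$
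because the ratio of successive moments of $f$ on the slice tends to its maximum. Thus $u$ is the ratio of the leading coefficients of $Q$ and $P$. Consequently $\hat x=-\nabla\log u$ extends meromorphically to $C+iL^*$.

Put $G(t)=-i\,\hat x(-it)$ on the tube $\mathcal H=L^*+iC$. The map $F$ is homogeneous of degree $-1$, so Lemma 6 shows that it sends $L-iK$ into $\mathcal H$. By (H3) and analytic continuation, we have identities of meromorphic maps
$$F(G(t))=t\quad(t\in\mathcal H),\qquad G(F(z))=z\quad(z\in L-iK). \tag{8}$$

### Step 2: all real preimages lie on one sheet

Let $\delta$ be the degree of $F$. There is a nonzero real polynomial $\Delta$ such that $F$ is an unramified $\delta$-sheeted covering over $\Omega=\{\Delta\ne0\}\subset L^*_{\mathbb C}$. By (8), $G$ is locally bounded on $\mathcal H\cap\Omega$, so it is a holomorphic section there. For real $t\in\Omega$, it has a boundary value $G(t+i0)$. We claim that
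$$x\in L,\ \ F(x)=t\in\Omega\quad\Longrightarrow\quad x=G(t+i0). \tag{9}$$

Take a small ball $V\subset\Omega$ about $t$. On the convex set $V\cap\mathcal H$, the map $G$ agrees with one of the $\delta$ local sections. Apply the second identity in (8) to points $z\in L-iK$ near $x$. It shows that this section passes through $x$, which proves (9).

### Step 3: reflection

By Bertini's theorem [Jo, Théorème 6.3], the preimage of a general line under the dominant map $F$ is irreducible. So we can choose $t_0\in L^*$ and $\tau\in C$ such that the covering is connected over
$$\{t_0+\lambda\tau:\lambda\in\mathbb C\setminus Z\},$$
where $Z$ is the finite zero set of $\Delta(t_0+\lambda\tau)$.

Let $\sigma(\lambda)=G(t_0+\lambda\tau)$ for $\operatorname{Im}\lambda\ge0$ and $\lambda\notin Z$, using boundary values on the real axis. If $\sigma$ is real at one point of an interval of $\mathbb R\setminus Z$, it is real on the whole interval, since $\sigma$ and $\bar\sigma$ are sections of a covering. By (9), it is real for large positive $\lambda$, where $t_0+\lambda\tau\in C$.

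Suppose $\sigma$ is real just to the right of $\lambda_0\in Z\cap\mathbb R$. Let $\kappa$ be the length of its monodromy cycle around $\lambda_0$. Continuing from $\zeta>0$, the function
$$X(\zeta)=\sigma(\lambda_0+\zeta^\kappa)$$
is single-valued on a punctured disc. Its values at the $\kappa$ points with the same $\zeta^\kappa$ are distinct.

The function $X$ is real for $\zeta>0$, hence also for $\zeta<0$. So for small $\rho>0$, the point $X(-\rho)$ is a real preimage. By (9),
$$X(-\rho)=\begin{cases}X(\rho)&\text{if $\kappa$ is even},\\ X(\rho e^{i\pi/\kappa})&\text{if $\kappa$ is odd}.\end{cases}$$
Distinctness forces $\kappa=1$. Hence $\sigma$ is also real just to the left of $\lambda_0$.

Thus $\sigma$ is real on all of $\mathbb R\setminus Z$. Schwarz reflection extends it to a section over $\mathbb C\setminus Z$. A connected covering with a section has one sheet, so $\delta=1$. This completes the proofs of Theorems 2 and 1. ∎

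## 7. Consequences

**Proof of Corollary 3.** The function
$$A(s,t)=I(s,t)\Big/\prod_\nu\Gamma(s+\alpha_\nu)$$
is holomorphic for $\operatorname{Re}s>0$ and $t\in C+iL^*$. Let $n$ bound the degrees in (d). For $t\in C$, the number $w=\log u(t)$ satisfies
$$(\partial_s-w)^{n+1}A(s,t)\big|_{s=1}=0.$$
This is a polynomial equation in $w$ with holomorphic coefficients, and its leading coefficient is $\pm A(1,t)\not\equiv0$. If some $g_i$ had a zero in $C+iL^*$, continuing $\log u$ around its zero set would give infinitely many roots. Hence no $g_i$ vanishes on $C+iL^*$. By homogeneity, this is the asserted hyperbolicity.

For $t_0\in\partial C$, choose $e\in\overline K\setminus0$ with $\langle t_0,e\rangle=0$. For $k\in K$ and all $\lambda>0$,
$$\liminf_{t\to t_0}\ \log u(t)\ \ge\ m+\log f(k+\lambda e)-\langle t_0,k\rangle.$$
The right side is unbounded in $\lambda$, so $1/u(t)\to0$. Therefore $\prod_{a_i>0}g_i$ vanishes on $\partial C$ and nowhere in $C$. ∎

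Since the range condition is tested one matrix at a time, Theorem 1 gives a local-to-global principle.

**Corollary 8.** *A model that is a union of linear submodels of ML degree one has ML degree one.*

The next statement was conjectured in [CMS].

**Corollary 9.** *The spanning tree polynomial of a connected simple graph is homaloidal if and only if the graph is chordal.*

*Proof.* The chordal case is proved in [CMS]. Up to a constant, the polynomial is the determinant on the space of weighted Laplacians, acting on $(1,\dots,1)^\perp$.

Suppose $v_1,\dots,v_\ell$ is a chordless cycle with $\ell\ge4$. Choose nonzero reals $c_1,\dots,c_\ell$ with sum zero and with at least two of each sign. Let $x$ be the Laplacian with weight $1/c_i$ on $v_iv_{i+1}$ and zero elsewhere. It is indefinite: evaluate it on vectors whose differences along the cycle are supported on two edges of the same sign.

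The kernel of $x$ contains all vectors supported off the cycle. It also contains a vector $z$ with $z_{v_i}-z_{v_{i+1}}=c_i$. Any Laplacian of the graph that kills these vectors is a multiple of $x$. So the range condition fails. ∎

**Example 10 (ML degree one without elimination).** An *elimination step* for $L$ is a nonzero subspace $N$, with inclusion $\iota$, such that

- the forms in $L$ are all proportional on $N$, and
- $x\iota(\iota^Tx\iota)^{-1}\iota^Tx\in L$ for every positive definite $x\in L$.

This is the first step of a Cholesky decomposition inside $L$, with a scalar pivot block.

Consider Hermitian matrices indexed by $\{0,1,2,3,1',2',3'\}$. Allow arbitrary real diagonal entries, real entries in positions $01,02,12$, and complex entries in positions $13,23$. Do the same with $1',2',3'$ in place of $1,2,3$, and set all other entries to zero. This gives a 21-dimensional space $L$ of real symmetric $14\times14$ matrices.

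*$L$ has ML degree one.* Let $x\ne0$. If the coordinate vector $e_0$ lies in its range, take $e=e_0e_0^*$. Otherwise some $z\in\ker x$ has $z_0=1$.

Write $x=x'+x''$ with summands supported on $\{0,1,2,3\}$ and $\{0,1',2',3'\}$. Then $x'z=(z^*x'z)e_0$. So we can split the entry $x_{00}$ between the summands in such a way that $x'z=0$. For any $v\in\ker x$ we then have $x'v=(z^*x'v)e_0=0$. Hence both summands have range inside that of $x$. Say $x'\ne0$. Its first nonzero column $w$ satisfies $ww^*\in L$, so the range condition holds.

*$L$ has no elimination step.* Suppose $N$ is one. The matrices $e_ve_v^*\in L$ have real rank two and sum to the identity, so $\dim_{\mathbb R}N\le2$. Taking $x$ to be the identity shows that $N$ is a complex line $\mathbb Cz$. Then $(xz)(xz)^*\in L$ for all $x\in L$. The closed neighborhood of the support of $z$ must therefore be a clique, so this support is $\{3\}$ or $\{3'\}$. But $x_{13}\overline{x_{23}}$ need not be real, a contradiction.

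## 8. Proof of Theorem 4

The structure in the theorem resembles the linearly joined sequences of [EGHP]. Our proof is direct.

**Sufficiency.** Every nonzero $x\in L$ can be written as
$$x=\sum_{j\le i}(w_jv_j^T+v_jw_j^T),\qquad v_j\in W_j,\quad v_i\ne0.$$
Choose $z$ orthogonal to $w_1,\dots,w_{i-1}$ with $z^Tw_i=1$. Then $xz=v_i+(z^Tv_i)w_i$ is a nonzero vector of $W_i$. So $e=(xz)(xz)^T$ verifies the range condition.

**Necessity.** Assume the range condition, and put $\mathcal W=\{w\in\mathbb R^m:ww^T\in L\}$.

**Claim A.** *If $x\in L$ has exactly one negative eigenvalue, there is a nonzero $w\in\mathcal W\cap\operatorname{range}x$ such that $x\succeq0$ on $w^\perp$.*

Use induction on the rank, and take $e$ from the range condition. If $x-\lambda e$ drops rank for some $\lambda>0$, apply the induction hypothesis at the first such $\lambda$. Otherwise $x-\lambda e$ has exactly one negative eigenvalue for all $\lambda>0$. Letting $\lambda\to\infty$ forces $e=ww^T$ and $x\succeq0$ on $w^\perp$.

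**Claim B.** *$\mathcal W$ is a finite union of linear subspaces.*

Let $X$ be an irreducible component of its complex Zariski closure, and let $w=a+ib\in X$. Then $L$ contains $aa^T-bb^T$ and $ab^T+ba^T$. If $a,b$ are independent, the range condition supplies a third independent element of $\operatorname{Sym}^2\operatorname{span}(a,b)$. So in all cases $w\bar w^T+\bar ww^T\in L$.

The variety $X$ is defined over $\mathbb R$, so the pairs $(w,\bar w)$ are Zariski dense in $X\times X$. Hence $wv^T+vw^T\in L_{\mathbb C}$ for all $v,w\in X$. The span of the real points of $X$ therefore lies in $\mathcal W$, which proves the claim.

For a subspace $R\subseteq\mathbb R^m$, let $\iota$ be the inclusion of $N=R^\perp$, and define
$$x_N=\iota^Tx\iota,\qquad M(x)=\iota x_N^{-1}\iota^T,\qquad\Pi_R(x)=xM(x)x.$$
Call $R$ *admissible* if $\Pi_R(x)\in L$ whenever $x\in L$ and $x_N$ is invertible. The zero subspace is admissible.

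**Claim C.** *If $R\ne\mathbb R^m$ is admissible, there are a subspace $W\subseteq\mathcal W$ and a vector $w\in W\setminus R$ such that $xM(x)w\in w+(W\cap R)$ for all $x\in L$ with $x_N$ invertible.*

Let $D(x)=\det x_N$. For $w\in\mathcal W\setminus R$, this polynomial has degree one in the direction $ww^T$. So exactly one irreducible factor $D_w$ of $D$ varies in that direction, and
$$w^TM(x)w=\partial_{ww^T}\log D_w(x). \tag{10}$$
Differentiate (10) in a positive definite direction $k\in L$. This shows that $a_w^Tka_w$ is a polynomial, where $a_w(x)=D_w(x)M(x)w$. Thus $a_w$ is locally bounded on $L$. Its denominator divides $D$, whose factors are hyperbolic and so have Zariski dense real zeros. Hence $a_w$ is a polynomial map.

Since $L$ is spanned by rank-one matrices, we can fix $w_0\in\mathcal W\setminus R$. For positive definite $k\in L$, put
$$x=k-\frac{w_0w_0^T}{w_0^TM(k)w_0}.$$
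These points are Zariski dense in $\{D_{w_0}=0\}$. Each has $x_N\succeq0$, with kernel spanned by a unit vector $z\in N$.

Let $x_\varepsilon=x-\varepsilon w_0w_0^T$ with $\varepsilon>0$. The matrix $\Pi_R(x_\varepsilon)\in L$ has one negative eigenvalue, has range $x_\varepsilon N$, and agrees with $x_\varepsilon$ on $N$. Claim A gives $w=x_\varepsilon v\in\mathcal W\setminus R$, with $v\in N$ a unit vector, such that $x_\varepsilon\succeq0$ on $N\cap w^\perp$. Since $x_\varepsilon$ is not positive semidefinite on $N$, it follows that
$$w^TM(x_\varepsilon)w=v^Tx_\varepsilon v\le0.$$
Therefore $D_w=D_{w_0}$. Otherwise (10) would take the same value at $x_\varepsilon$ as at $k$, where it is positive. The same inequality shows that every limit of $v$ as $\varepsilon\to0$ is $\pm z$.

So $xz$ lies in one of the finitely many subspaces of Claim B, and that subspace contains a vector $w\notin R$ with $D_w=D_{w_0}$. One such subspace $W$ works for a Zariski dense set of these $x$. Fix it, together with such a vector $w$.

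At these points $a_w(x)\in\ker x_N=\mathbb Rz$, so $xa_w(x)\in W$. Consequently $xM(x)w=xa_w(x)/D_w(x)$ is polynomial modulo $W$. It is homogeneous of degree zero, hence constant modulo $W$. At $x=k+\lambda ww^T$ it tends to $w$ as $\lambda\to\infty$. Thus $xM(x)w\in W$. Finally $\iota^TxM(x)w=\iota^Tw$, which proves Claim C.

Now put $y=xM(x)w$. The identity
$$\Pi_R(x)-\Pi_{R+\mathbb Rw}(x)=\frac{yy^T}{w^TM(x)w}$$
shows that $R+\mathbb Rw$ is admissible. Start from $R_0=0$ and iterate, setting $w_i=w$, $T_i=W\cap R_{i-1}$, $W_i=T_i\oplus\mathbb Rw_i$ and $R_i=R_{i-1}+\mathbb Rw_i$. Every positive definite $x\in L$ is then a sum of positive semidefinite matrices in $\operatorname{Sym}^2W_1,\dots,\operatorname{Sym}^2W_m$. Hence $L=\sum\operatorname{Sym}^2W_i$.

It remains to show that $T_i$ lies in an earlier $W_j$. For $v\in T_i$, decompose $x=vv^T+\varepsilon k$ in this way. The summands with $j\ge i$ add up to $\varepsilon\Pi_{R_{i-1}}(k)$, which tends to zero. So $vv^T$ is a sum of positive semidefinite matrices in the spaces $\operatorname{Sym}^2W_j$ with $j<i$. Hence $v$ lies in one of these $W_j$. A real vector space covered by finitely many subspaces lies in one of them. ∎
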